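\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\paragraph}[1]{\vspace{7pt}\noindent\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\PP}{\mathcal P}
\newcommand{\bitin}{\texttt{bit}_{\mathrm{IN}}}
\newcommand{\bitsm}{\texttt{bit}_{\mathrm{smooth}}}
\newcommand{\Step}{\texttt{Step}}
\newcommand{\Start}{\texttt{Start}}
\newcommand{\Accept}{\texttt{Accept}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Smoothing the gap, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit two theorems of Erickson, van der Hoog and Miltzow about the real RAM. The first identifies \ER{} with the problems that a real RAM can verify in polynomial time. The second is their main theorem on smoothed analysis. It concerns an algorithm on $n$ real inputs that tests polynomially many polynomials, each of degree at most $\Delta$ in at most $d$ variables. After a random perturbation of magnitude $\delta$, such an algorithm needs $O(d\log(d\Delta n/\delta))$ bits per input in expectation.

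We give short proofs of both theorems directly from the definitions. For the smoothed bound, we round the coordinates one at a time. The count of grid cubes that meet a variety, which relied on the Milnor--Thom theorem, is then replaced by the fact that a nonzero univariate polynomial of degree $\Delta$ has at most $\Delta$ roots. The bound improves to $O(\log(d\Delta n/\delta))$. For the characterization of \ER, we list all values of the words that an instruction reads, so that neither bits nor word arithmetic have to be encoded.
\end{abstract}

\section{Introduction}

Geometric algorithms are usually designed for the real RAM, a machine that computes exactly with real numbers. A physical computer has to round its input, and rounding can send an algorithm down a different branch. In the worst case, exponentially many bits are needed to prevent this, already for order types of planar point sets~\cite{GPS}. Smoothed analysis~\cite{ST} asks whether such inputs survive a small amount of random noise.

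Erickson, van der Hoog and Miltzow~\cite{EHM} developed a general answer. They showed that \ER{} consists of the problems with a polynomial-time verifier on the real RAM. They then showed that, for a wide class of verifiers, a perturbed witness needs only logarithmic precision. We reprove both results without appealing to any earlier theorem on real computation or real algebraic geometry. We begin with the definitions, which are those of~\cite{EHM}. Logarithms are binary, and $n\ge2$ throughout.

\paragraph{The real RAM.}
For a word size $w$, a \emph{word} is an element of $\{0,\dots,2^w-1\}$. The machine has an array $W$ of word registers and an array $R$ of real registers, both addressed by words. It runs a fixed finite program, whose current line is given by a \emph{program counter}. Reals can be added, subtracted, multiplied, divided and compared with zero. A word can be cast to a real, but a real cannot be cast to a word. Section~\ref{sec:instructions} lists the instructions. As in~\cite{EHM}, square roots are allowed in the characterization of \ER{} and excluded from the smoothed analysis.

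\paragraph{Input-precision.}
Two inputs are \emph{equivalent} for an algorithm $A$ if all comparisons have the same outcomes in the two runs. The \emph{bit-length} of a rational number is the total binary length of its numerator and denominator in lowest terms. The \emph{input-precision} $\bitin(y,A)$ of $y\in\R^n$ is the least $b$ such that $y$ is equivalent to a rational input whose coordinates have bit-length at most $b$. It is infinite if no such $b$ exists.

\paragraph{Degree and dimension.}
Without square roots, each real register holds the value at the input of a quotient $p/q$ of polynomials, where $p$ and $q$ depend only on the instructions executed so far. The algorithm has \emph{arithmetic degree} $\Delta\ge1$ and \emph{algebraic dimension} $d\ge1$ if each of these polynomials has degree at most $\Delta$ and involves at most $d$ variables.

\paragraph{Smoothed analysis.}
Let $0<\delta\le1$ and let $x$ be uniform in $[-\delta/2,\delta/2]^n$. The \emph{smoothed input-precision} of $A$ is
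\[
\bitsm(\delta,n,A)=\sup_{g\in[0,1]^n}\E\big[\bitin(g+x,A)\big].
\]
The perturbed inputs fill the box $B=[-\delta/2,1+\delta/2]^n$. In the smoothed analysis, our assumptions on $A$ refer to inputs from $B$.

\paragraph{The Existential Theory of the Reals.}
An \emph{ETR sentence} has the form $\exists x_1,\dots,x_k\in\R\colon\Phi$. Here $\Phi$ is a Boolean combination of equations and inequalities between terms built from the variables and $0,1,+,\cdot$. A problem belongs to \ER{} if it has a polynomial-time many-one reduction to the truth of such sentences.

\paragraph{Paper structure.}
Sections~\ref{sec:membership} and~\ref{sec:recognition} state the two theorems and relate our arguments to earlier work. Section~\ref{sec:discussion} discusses their scope. The first theorem is proved in Section~\ref{sec:formula}. The second is proved in Sections~\ref{sec:sign} and~\ref{sec:snapping}, which do not depend on Section~\ref{sec:formula}.

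\section{Real Verification and \texorpdfstring{\ER}{ER}}
\label{sec:membership}

A \emph{discrete decision problem} $Q$ divides the integer vectors into yes-instances and no-instances. We measure the length of such a vector in words. A verifier receives an instance $I$ and a \emph{certificate} $(x,z)$, where $x$ is a vector of reals and $z$ is a vector of words. These three vectors and their lengths are placed in memory, and all other registers start at zero. A real RAM program $A$ is a \emph{real verification algorithm} for $Q$ if the following hold for some constant $c\ge1$.
\begin{enumerate}
\item On inputs of total length $N$, with word size $\lceil c\log N\rceil$, it stops within $N^c$ steps.
\item It accepts each yes-instance of length $n$ with some certificate whose two parts have length at most $n^c$.
\item It rejects each no-instance with every certificate.
\end{enumerate}
The following is Theorem~2 of~\cite{EHM}.

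\begin{restatable}{theorem}{Membership}
\label{thm:membership}
A discrete decision problem belongs to \ER{} if and only if it has a real verification algorithm.
\end{restatable}

The usual approach, which we also take, has one variable for each register at each time. This tableau goes back to Cook and Levin~\cite{Cook,Levin}, and over the reals to Blum, Shub and Smale~\cite{BSS}. Most of the work in~\cite{EHM} goes into making real variables behave like words. That proof constructs powers of two and binary expansions, and gives separate encodings of modular addition, subtraction, multiplication, division and bitwise operations. Miltzow's lecture notes~\cite{Miltzow} also use the tableau, and point out that the task is easier for real Turing machines. Passing to those machines requires a simulation of the real RAM, such as the one in~\cite{HMMP}.

We need neither these encodings nor a change of machine. An instruction reads at most two words, and there are only polynomially many words. The reduction can therefore try all operands and do the word arithmetic itself. An enumeration of this kind appears in~\cite{EHM} for indirect addressing. Our observation is that it handles every word instruction at once.

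\section{Smoothed Precision of Recognition Algorithms}
\label{sec:recognition}

A \emph{recognition verification algorithm} maps $n$ real numbers to a combinatorial object, for example a point set to its order type. Let $\PP$ be the set of all numerators and denominators of the quotients that the algorithm compares with zero, over all inputs with $n$ reals. Let $C\ge1$ be an upper bound on $|\PP|$. The algorithm has \emph{few polynomials} if we can take $C=n^{O(1)}$.

The main theorem of~\cite{EHM} on smoothed analysis (Theorem~4 there) states that a polynomial-time algorithm with few polynomials has smoothed input-precision $O(d\log(d\Delta n/\delta))$. We prove it without the leading factor $d$.

\begin{restatable}{theorem}{Smooth}
\label{thm:smooth}
Let $A$ be a recognition verification algorithm with arithmetic degree $\Delta$, algebraic dimension $d$ and at most $C$ polynomials. For all $0<\delta\le1$,
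\[
\bitsm(\delta,n,A)\le 2\log\frac{Cd\Delta}{\delta}+11.
\]
In particular, if $A$ has few polynomials, then $\bitsm(\delta,n,A)=O(\log(d\Delta n/\delta))$.
\end{restatable}

As in~\cite{EHM}, and before that for order types in~\cite{HMS}, we snap the perturbed input to a grid, apply a union bound and sum a tail. The difficulty lies in bounding the probability that snapping changes the sign of one polynomial $p$.

The original proof counts the grid cubes that meet the variety of $p$. It splits off linear factors and runs an induction over the grid hyperplanes. It bounds the components that lie inside single cubes by the Milnor--Thom theorem, and it treats the cubes on the boundary of the perturbation range separately.

However, we only need to compare the signs of $p$ at two points. We walk from one point to the other by changing one coordinate at a time. In each move, $p$ is a univariate polynomial whose roots are \emph{independent} of the coordinate being moved. That coordinate is therefore unlikely to lie near a root.

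\paragraph{Related arguments.}
Changing one coordinate at a time is the standard hybrid argument, and counting univariate roots is familiar from the Schwartz--Zippel lemma. The closest precedents that we know are Davenport's lattice point estimate~\cite{Davenport} and Koiran's discretization of volumes~\cite{Koiran}. Both compare the volume of a set with its number of grid points through its intersections with axis-parallel lines. Our Lemma~\ref{lem:sign} uses the same principle to compare a random point with its own rounding.

Other approaches control an entire neighborhood of the variety. Schmidt and Zannier~\cite{SZ} count the cubes that meet a real algebraic set. Basu and Lerario~\cite{BL} bound the probability that a random point of a ball is close to such a set. For hypersurfaces their bound is already polynomial in the dimension, but it rests on Weyl's tube formula and on polar varieties. Mehlhorn, Osbild and Sagraloff~\cite{MOS} study the related question of the floating-point precision needed to evaluate polynomial predicates on perturbed inputs.

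\section{Discussion}
\label{sec:discussion}

\paragraph{Unbounded dimension.}
Ball intersection graphs in unbounded dimension are named in~\cite{EHM} as a limitation of the original bound. Since we may always take $d\le n$, this limitation disappears. For instance, let the $n$ inputs be the coordinates of the centers $c_i$ of balls of diameter $1$ in $\R^D$. The intersection graph is determined by the signs of the polynomials $\|c_i-c_j\|^2-1$. Thus $\Delta=2$, $d=2D$ and $C\le n^2$. Theorem~\ref{thm:smooth} gives $O(\log(n/\delta))$ bits in place of $O(D\log(n/\delta))$.

\paragraph{Limitations.}
Our ETR sentences have polynomial length, as Theorem~\ref{thm:membership} requires, but they are longer than those of~\cite{EHM}. We bypass the count of cubes that meet a variety and do not reprove it. We also leave aside the result of~\cite{EHM} on resource augmentation, which has a separate short proof.

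\section{Writing a Verifier as a Formula}
\label{sec:formula}

In this section we prove the first theorem.

\Membership*

\subsection{What can an instruction do?}
\label{sec:instructions}

Each line of a program has one of the following forms, where $i,j,k$ are constant words.
\begin{itemize}
\item A word assignment $W[i]\gets j$, $W[i]\gets W[j]$, $W[i]\gets W[W[j]]$ or $W[W[i]]\gets W[j]$.
\item A word operation $W[i]\gets W[j]\boxplus W[k]$. The result is the sum or difference modulo $2^w$, the lower or upper half of the product, the quotient, the remainder, or the bitwise nand.
\item A real assignment $R[i]\gets j$, $R[i]\gets W[j]$, $R[i]\gets R[j]$, $R[i]\gets R[W[j]]$ or $R[W[i]]\gets R[j]$.
\item A real operation $R[i]\gets R[j]\oplus R[k]$ with $\oplus\in\{+,-,\cdot,/\}$, or $R[i]\gets\sqrt{R[j]}$.
\item A jump to a fixed line, possibly conditional on $W[i]=W[j]$, $W[i]<W[j]$, $R[i]=0$ or $R[i]>0$.
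\item \textsf{accept}, \textsf{reject} or \textsf{halt}.
\end{itemize}
Note that every instruction reads at most two word registers.

A \emph{configuration} lists the program counter and the contents of all registers. We regard it as a vector of $1+2\cdot2^w$ reals. Its \emph{successor} is the configuration one step later. By convention, a configuration at an \textsf{accept} line is its own successor. There is no successor at \textsf{reject} or \textsf{halt}, or if the operation is undefined.

\subsection{Proof of the characterization}

\begin{lemma}
\label{lem:step}
Fix a program. Given $w$, we can write in time $2^{O(w)}$ a quantifier-free formula $\Step(X,Y)$ with the following property. For every configuration $X$ and every real vector $Y$, the formula holds exactly when $Y$ is the successor of $X$.
\end{lemma}

\begin{proof}
A \emph{case} consists of a line of the program and values for the words that this line reads. There are $O(4^w)$ cases, and each configuration belongs to exactly one. At most three equations express that $X$ belongs to a given case. For example, if line $\ell$ is $W[i]\gets W[W[j]]$ and the values are $a,b$, then the equations say that the program counter is $\ell$, that $W[j]=a$ and that $W[a]=b$. We write positive constants as $1+\dots+1$.

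Discard the cases that reject, halt or divide a word by zero. In each remaining case, we can compute all addresses, word results and word comparisons while writing the formula. Hence each coordinate $v$ of the successor is specified by one of the following conditions, where $u,u'$ are known coordinates of $X$.
\begin{itemize}
\item It equals a known constant, or it equals $u$. The latter covers all untouched registers.
\item It is the result of a real operation. In the order $+,-,\cdot,/,\sqrt{\phantom{u}}$, the conditions are
\[
v=u+u',\qquad v+u'=u,\qquad v=u\cdot u',\qquad (v\cdot u'=u\land u'\ne0),\qquad (v\cdot v=u\land 0\le v).
\]
\item It is the program counter after a jump from line $\ell$ to line $\ell'$ conditional on a test $\tau$, which is $u=0$ or $0<u$. The condition is $(\tau\land v=\ell')\lor(\lnot\tau\land v=\ell+1)$.
\end{itemize}
For each case, take the conjunction of its equations on $X$ and these conditions on the coordinates of $Y$. The formula $\Step$ is the disjunction of these conjunctions.
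\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
Suppose that $Q\in\ER$. The verifier computes the ETR sentence for $I$ in its word registers. It accepts if $x$ has one entry per variable and satisfies the quantifier-free part, and it rejects otherwise. This takes polynomial time.

Conversely, let $A$ be a real verification algorithm for $Q$, and let $I$ have length $n$. Fix lengths of at most $n^c$ for $x$ and $z$. This fixes the total length $N$, the word size $w$ and the time bound $T=\lceil N^c\rceil$. Both $T$ and $2^w\le2T$ are polynomial in $n$.

We describe the initial configurations by a formula $\Start(X)$. It leaves the registers holding $x$ free, requires $\bigvee_{a=0}^{2^w-1}(u=a)$ for each register $u$ holding an entry of $z$, and equates every other coordinate with its known initial value. Let $\Accept(X)$ say that the program counter is one of the \textsf{accept} lines. Consider the sentence
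\[
\exists X_0,\dots,X_T\colon\ \Start(X_0)\land\bigwedge_{t=1}^{T}\Step(X_{t-1},X_t)\land\Accept(X_T).
\]
An accepting run on a certificate of the chosen lengths gives a solution. In the other direction, in any solution $X_0$ is the initial configuration for some certificate. By Lemma~\ref{lem:step} and induction, $X_t$ is the configuration after $t$ steps, so $A$ accepts.

Now take the disjunction over the polynomially many choices of the two lengths, and move the quantifiers to the front. The resulting ETR sentence can be written in polynomial time, and it is true exactly when $I$ is a yes-instance.
\end{proof}

\section{Polynomials Changing Sign}
\label{sec:sign}

To \emph{snap} a real number at width $\omega>0$ is to round it towards zero to a multiple of $\omega$. This moves it by less than $\omega$. We snap vectors coordinatewise. Signs take values in $\{-1,0,1\}$.

\begin{lemma}
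\label{lem:sign}
Let $p$ be a real polynomial of degree at most $\Delta$ in $d$ variables. Let $y_1,\dots,y_d$ be independent, each uniform on an interval of length $\delta$, and let $y'$ be $y$ snapped at width $\omega$. Then
\[
\Pr\big[\sign p(y)\ne\sign p(y')\big]\le\frac{2d\Delta\omega}{\delta}.
\]
\end{lemma}

\begin{proof}
Snap the coordinates in the order $1,\dots,d$. If the signs of $p$ at $y$ and $y'$ differ, then one of these $d$ moves changes the sign. Move $i$ does so exactly when $\sign f(y_i)\ne\sign f(y_i')$, where
\[
f(t)=p(y_1',\dots,y_{i-1}',\,t,\,y_{i+1},\dots,y_d).
\]
Condition on all $y_j$ with $j\ne i$. This fixes $f$ and leaves $y_i$ uniform. If $f$ is identically zero, the sign does not change. Otherwise $f$ has at most $\Delta$ roots. By the intermediate value theorem, a change of sign requires a root in the closed interval between $y_i$ and $y_i'$. Thus $y_i$ must lie within $\omega$ of a root, which has probability at most $2\Delta\omega/\delta$. Summing over $i$ proves the lemma.
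\end{proof}

\section{Snapping the real RAM}
\label{sec:snapping}

It remains to pass from one polynomial to a whole algorithm.

\Smooth*

\begin{proof}
Fix $g\in[0,1]^n$ and let $y=g+x$ be the perturbed input. Let $K$ be the least integer $k\ge0$ such that snapping $y$ at width $2^{-k}$ preserves the signs of all polynomials in $\PP$, with $K=\infty$ if there is none. Put $M=2Cd\Delta/\delta$. Lemma~\ref{lem:sign} and a union bound over $\PP$ give $\Pr[K>k]\le M2^{-k}$. Hence $K$ is almost surely finite, and
\[
\E[K]=\sum_{k\ge0}\Pr[K>k]\le\sum_{k\ge0}\min\{1,M2^{-k}\}\le\lceil\log M\rceil+2\le\log M+3.
\]

Let $y'$ be $y$ snapped at width $2^{-K}$. It lies in $B$, because we round towards zero. We claim that $y$ and $y'$ are equivalent. Suppose that the two runs have executed the same instructions so far. Then their word registers agree, since no real is ever cast to a word. A real register that is tested next holds $p(y)/q(y)$ in one run and $p(y')/q(y')$ in the other, for the same $p,q\in\PP$. These values have the same sign by the choice of $K$. So both runs take the same branch, and the claim follows by induction.

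Each coordinate of $y'$ has the form $m/2^K$ for an integer $m$ with $|m|<2^{K+1}$. Its bit-length is at most $2K+3$, including a sign bit. Therefore
\[
\E\big[\bitin(y,A)\big]\le2\,\E[K]+3\le2\log M+9=2\log\frac{Cd\Delta}{\delta}+11.\qedhere
\]
\end{proof}

\end{document}
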